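\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\BG}{\mathcal{B}_{\mathbb{G}}}
\newcommand{\SG}{\mathcal{S}_{\mathbb{G}}}
\newcommand{\TG}{\mathcal{T}_{\mathbb{G}}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Qt}{\tilde{\mathcal{Q}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Retractions, contextuality and the Connes Embedding Problem}
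\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anoussis, Chatzinikolaou and Todorov
that the Connes Embedding Problem is equivalent to each of ten statements
about contextuality scenarios. We show, by an explicit formula, that the
C*-algebra universal for the positive operator representations of a scenario
is a retract of a full free group C*-algebra. This formula replaces the
operator system duality, lifting theory and nuclearity theorems of the original
argument. We also prove that a finite dimensional positive operator
representation of a dilating scenario has a finite dimensional projective
dilation, a step missing from the original proof.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{s_intro}

Much of the exchange between operator algebras and quantum information theory
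has centred on the Connes Embedding Problem (CEP). Kirchberg \cite{Kir}
translated it into a question about tensor norms on free group C*-algebras.
Through the work in \cite{Fr12, JNP, Oz}, it became the question of whether
\begin{equation}\label{eq_tsi}
\cl C_{\rm qa} = \cl C_{\rm qc},
\end{equation}
that is, whether finite dimensional entanglement can approximate every
correlation produced by commuting measurements. By \cite{DP, KPS}, it is
enough to ask this for synchronous correlations. The answer was shown to be
negative in \cite{JNVWY}.

In (\ref{eq_tsi}), different measurements of the same party have no outcomes in
common. Allowing shared outcomes leads to the contextuality scenarios of
\cite{AFLS}, in which the measurements are the edges of a hypergraph $\G$.
Positive operator measurements then need not dilate to projective ones, and so
(\ref{eq_tsi}) has two analogues. Anoussis, Chatzinikolaou and Todorov
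\cite{ACT} studied both, through operator systems $\SG$ and $\TG$ and their
C*-covers $\BG$ and $C^*(\G)$. Their work culminates in
\cite[Theorem 8.3]{ACT}, which lists ten statements about these objects, each
equivalent to CEP. The main task in its proof is to pass from free groups to
arbitrary hypergraphs. This is done by dualising $\SG$ to obtain a lifting
property, transferring that property to the C*-covers, and then applying
Kirchberg's theorem on pairs of C*-algebras with the local lifting and weak
expectation properties, along with its operator system counterparts from
\cite{KPTT2, Kav}.

The purpose of this note is to prove the whole theorem without that machinery.
We write down *-homomorphisms
$$\BG \longrightarrow C^*(\bb F_n) \longrightarrow \BG$$
whose composition is the identity, using only functional calculus. Equality of
tensor norms and residual finite dimensionality then pass from free groups to
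$\BG$ at once. The two statements about projective correlations need one more
fact, namely that dilations can be kept finite dimensional. This is not proved
in \cite{ACT} (see Remark \ref{r_gap}), and we derive it by linear algebra.

Several of the ideas have earlier sources. The existence of a retraction can be
deduced from the projectivity of $\BG$, obtained in
\cite[Proposition 8.1]{ACT} by the methods described above; our contribution is
the direct formula and its use as the starting point. Correcting a lift by
conjugating it with an element that equals $1$ in the quotient is a familiar
device, see for instance \cite[Section 3]{LS}. The finite dimensional dilation
is obtained by the method of Evert and Helton
\cite[Theorem 1.3 and Section 2]{EH}, which becomes shorter in the present
setting. The passage from operator systems to C*-algebras is Pisier's
linearisation argument \cite{Pi}, which enters \cite{ACT} through \cite{Kav}.
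We do not use the negative solution of CEP. As in \cite{ACT}, the return from
correlations to CEP is a specialisation to the known case of Bell scenarios
\cite{KPS}; we invoke that result once.

The note is arranged as follows. Section \ref{s_prel} contains the definitions
and the quoted results. The retraction is constructed in Section \ref{s_ret},
and dilating scenarios are treated in Section \ref{s_ds}. The equivalences are
stated and proved in Section \ref{s_CEP}, and Section \ref{s_sum} compares the
two proofs.

\smallskip

Throughout, C*-algebras and *-homomorphisms are unital, scalars are identified
with multiples of the unit, and ``ucp'' means unital completely positive.
We write $h = h_+ - h_-$ for the decomposition of a selfadjoint element into
its positive and negative parts, and $vv^*$ for the operator
$\zeta\mapsto\langle\zeta,v\rangle v$. The free group on a set $V$ is denoted
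by $\bb F_V$, and group C*-algebras are full.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{s_prel}

\subsection{Scenarios and their probabilistic models}

We use the terminology of \cite{AFLS, ACT}. A \emph{contextuality scenario} is
a finite hypergraph $\G=(V,E)$ whose edges cover $V$. A \emph{positive operator
representation (POR)} of $\G$ is a family $(A_x)_{x\in V}$ of positive
operators on a Hilbert space, or positive elements of a C*-algebra, with
$$\sum_{x\in e}A_x=1,\qquad e\in E.$$
It is a \emph{projective representation (PR)} if it consists of projections,
and a \emph{probabilistic model} if it consists of scalars. As in \cite{ACT},
every scenario is assumed to have a probabilistic model.

A POR $B$ \emph{dilates} a POR $A$ if $A_x=W^*B_xW$, $x\in V$, for some
isometry $W$. The scenario is \emph{dilating} if every POR is dilated by a PR.
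The \emph{Bell scenario} $\bb B_{n,m}$, which has $n$ disjoint edges of size
$m$, is dilating. To see this, apply Naimark's theorem to one edge, extend the
other measurements by deterministic ones on the added subspace, and repeat for
each edge in turn.

Let $\BG$ be the universal C*-algebra generated by a POR $(a_x)_{x\in V}$, let
$C^*(\G)$ be the universal C*-algebra generated by a PR $(p_x)_{x\in V}$, and
consider the operator systems
$$\SG=\spann\{a_x:x\in V\},\qquad \TG=\spann\{p_x:x\in V\}.$$
A ucp map $\phi:\SG\to\Bh$ sends $(a_x)$ to a POR, and therefore extends to a
*-representation of $\BG$. We also set
$\cl S_2=\spann\{1,g_1,g_2,g_1^*,g_2^*\}\subseteq C^*(\bb F_2)$, where $g_1$
and $g_2$ are the free generators.

\begin{remark}\label{r_same}
In \cite{ACT}, $\BG$ and $\SG$ are introduced by different constructions, which
give the same objects. There, $\BG$ is generated by the elements $v_x^*v_x$,
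where $(v_x)$ is the universal family of operators with
$\sum_{x\in e}v_x^*v_x=1$, $e\in E$. These elements form a POR, and the
substitution $v_x\mapsto A_x^{1/2}$ shows that this POR is universal.

For a POR $A$, define a ucp map on $\oplus_{e\in E}\ell^\infty_e$ by
$\Phi_A(u)=|E|^{-1}\sum_{e}\sum_{x\in e}u^e_xA_x$. In \cite{ACT}, $\SG$ is the
operator system quotient by the joint kernel of the states $\Phi_p$, where $p$
runs over the probabilistic models. The classes of the elements
$|E|\delta^e_x$ do not depend on $e$, and form a POR spanning the quotient.
Composing with states, we see that every $\Phi_A$ descends to the quotient.
Thus there are ucp maps in both directions between the quotient and
$\spann\{a_x\}$ that match the generators.
\end{remark}

The class $\Qt_{\rm qc}(\G,\G)$ consists of the functions
$$p(x,y)=\langle A_xB_y\xi,\xi\rangle,\qquad x,y\in V,$$
where $\xi$ is a unit vector and $A$, $B$ are POR's with $A_xB_y=B_yA_x$ for
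all $x,y$. The class $\Qt_{\rm q}(\G,\G)$ consists of the functions
$\langle (A_x\otimes B_y)\xi,\xi\rangle$ with $A$ and $B$ finite dimensional
POR's, and $\Qt_{\rm qa}(\G,\G)$ is its closure. Using PR's in place of POR's
gives the classes $\Qq_{\rm qc}$, $\Qq_{\rm q}$ and $\Qq_{\rm qa}$. By the GNS
construction, $\Qt_{\rm qc}$ and $\Qq_{\rm qc}$ are continuous images of the
state spaces of $\BG\otimes_{\max}\BG$ and $C^*(\G)\otimes_{\max}C^*(\G)$.
Hence they are closed, and
\begin{equation}\label{eq_easy}
\Qt_{\rm qa}\subseteq\Qt_{\rm qc},\qquad \Qq_{\rm qa}\subseteq\Qq_{\rm qc}.
\end{equation}
A function $p$ is \emph{coherent} if $p(x,y)=0$ whenever $x$ and $y$ are
distinct vertices of a common edge. We write $\Qq^{\rm c}_{\rm t}(\G)$ for the
set of coherent elements of $\Qq_{\rm t}(\G,\G)$. For Bell scenarios, these are
the synchronous correlations of type ${\rm t}$.

\subsection{Tensor products}

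A pair $(\cl A,\cl D)$ of C*-algebras is \emph{nuclear} if
$\cl A\otimes_{\min}\cl D=\cl A\otimes_{\max}\cl D$. Following \cite{ACT}, we
work with Kirchberg's formulations \cite{Kir}: $\cl A$ has the \emph{weak
expectation property (WEP)} if and only if $(\cl A,C^*(\bb F_2))$ is nuclear,
and CEP has an affirmative answer if and only if
$(C^*(\bb F_2),C^*(\bb F_2))$ is nuclear. A C*-algebra is \emph{residually
finite dimensional (RFD)} if its finite dimensional *-representations separate
points. We call $\cl A$ a \emph{retract} of $\cl F$ if there are ucp maps
$\alpha:\cl A\to\cl F$ and $\beta:\cl F\to\cl A$ with
$\beta\circ\alpha={\rm id}$.

Let $\cl S$ and $\cl T$ be operator systems. For ucp maps $\phi:\cl S\to\Bh$
and $\psi:\cl T\to\Bh$ with commuting ranges, set
$(\phi\cdot\psi)(s\otimes t)=\phi(s)\psi(t)$. A matrix over the \emph{commuting
tensor product} $\cl S\otimes_{\rm c}\cl T$ is positive when its images under
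all such maps are positive \cite{KPTT1}. Thus
$\cl S\otimes_{\min}\cl T=\cl S\otimes_{\rm c}\cl T$ precisely when every
$\phi\cdot\psi$ is completely positive on $\cl S\otimes_{\min}\cl T$.

Besides the basic theory of completely positive maps and tensor norms
\cite[Chapters 1 and 3]{BO}, we quote three results.
\begin{itemize}
\item[(A)] If $\Lambda$ is a subgroup of a discrete group $\Gamma$, then
$C^*(\Lambda)$ is a retract of $C^*(\Gamma)$ \cite[Section 2.5]{BO}.
\item[(B)] The C*-algebra $C^*(\bb F_n)$ is RFD for every $n$
(\cite{Choi}; see \cite[Section 7.4]{BO}).
\item[(C)] If
$\Qq^{\rm c}_{\rm qa}(\bb B_{n,m})=\Qq^{\rm c}_{\rm qc}(\bb B_{n,m})$ for all
$n$ and $m$, then CEP has an affirmative answer \cite[Corollary 3.8]{KPS}.
\end{itemize}
The next two lemmas are well known; the second is the argument of \cite{Pi}.

\begin{lemma}\label{l_ret}
If $\cl A$ is a retract of $\cl F$ and $(\cl F,\cl D)$ is nuclear, then
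$(\cl A,\cl D)$ is nuclear.
\end{lemma}

\begin{proof}
Tensor products of ucp maps are contractive for both norms. Hence, for $z$ in
the algebraic tensor product of $\cl A$ and $\cl D$,
\[\|z\|_{\max}\le\|(\alpha\otimes{\rm id})(z)\|_{\max}
=\|(\alpha\otimes{\rm id})(z)\|_{\min}\le\|z\|_{\min}.\qedhere\]
\end{proof}

\begin{lemma}\label{l_lin}
Let $\cl S\subseteq\cl A$ and $\cl T\subseteq\cl D$ be operator subsystems,
each containing a set of unitaries that generates the ambient C*-algebra. If
$\cl S\otimes_{\min}\cl T=\cl S\otimes_{\rm c}\cl T$, then $(\cl A,\cl D)$ is
nuclear.
\end{lemma}

\begin{proof}
Represent $\cl A\otimes_{\max}\cl D$ faithfully on $\Hh$. By assumption, the
canonical map $\cl S\otimes_{\min}\cl T\to\Bh$ is ucp. By Arveson's theorem, it
has a ucp extension $\Theta$ to $\cl A\otimes_{\min}\cl D$. The generating
unitaries $u\otimes1$ and $1\otimes v$ are sent to unitaries, so they lie in
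the multiplicative domain of $\Theta$. Thus $\Theta$ is a *-homomorphism. It is
the identity on the algebraic tensor product, and so
$\|\cdot\|_{\max}\le\|\cdot\|_{\min}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The universal C*-cover as a retract}\label{s_ret}

In this section, we give a formula that turns any family of selfadjoint
elements into a POR, and use it to split a quotient map from $C^*(\bb F_V)$
onto $\BG$.

\begin{remark}\label{r_mu}
Averaging finitely many probabilistic models, we obtain a model
$\mu=(\mu_x)_{x\in V}$ whose support contains that of every other. A state
applied to a POR $A$ gives a model, so $A_x=0$ whenever $\mu_x=0$. Deleting
such vertices therefore changes neither the POR's nor the PR's. In the proofs
of Theorem \ref{th_ret} and Proposition \ref{p_fd}, we may thus assume that
$\mu_x>0$ for all $x\in V$.
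\end{remark}

\begin{theorem}\label{th_ret}
For every contextuality scenario $\G$, there exist $n\in\bb N$ and
*-homomorphisms $\alpha:\BG\to C^*(\bb F_n)$ and $\beta:C^*(\bb F_n)\to\BG$
such that $\beta\circ\alpha={\rm id}$.
\end{theorem}

\begin{proof}
Let $[r_{x,y}]$ be the matrix of the orthogonal projection of $\bb R^V$ onto
$$L=\Big\{t\in\bb R^V:\sum_{x\in e}t_x=0\text{ for all }e\in E\Big\},$$
and let $u_x$, $x\in V$, be the canonical unitaries of $C^*(\bb F_V)$. Set
\begin{equation}\label{eq_formula}
\begin{gathered}
c_x=\sum_{y\in V}r_{x,y}\,{\rm Re}\,u_y,\qquad
k=1+\sum_{y\in V}\frac{(\mu_y+c_y)_-}{\mu_y},\\
b_x=\mu_x+k^{-1/2}c_xk^{-1/2}.
\end{gathered}
\end{equation}
The columns of $[r_{x,y}]$ lie in $L$, so $\sum_{x\in e}c_x=0$ and
$\sum_{x\in e}b_x=1$ for every edge $e$. Moreover,
$$k^{1/2}b_xk^{1/2}=\mu_xk+c_x\ \ge\ (\mu_x+c_x)+(\mu_x+c_x)_-\ \ge\ 0.$$
Thus $(b_x)$ is a POR, and $\alpha(a_x)=b_x$ defines a *-homomorphism.

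The elements $h_x=a_x-\mu_x$ of $\BG$ are selfadjoint contractions, so
$\beta(u_x)=h_x+i(1-h_x^2)^{1/2}$ defines a *-homomorphism with
$\beta({\rm Re}\,u_x)=h_x$. Since $(s(h_x))_{x\in V}\in L$ for every state $s$,
we have $\beta(c_x)=\sum_yr_{x,y}h_y=h_x$. Hence $\beta(\mu_x+c_x)=a_x\ge0$ for
all $x$. It follows that $\beta(k)=1$ and $\beta(b_x)=a_x$.
\end{proof}

\begin{corollary}\label{c_ret}
The C*-algebra $\BG$ is RFD and is a retract of $C^*(\bb F_2)$.
\end{corollary}

\begin{proof}
The *-homomorphism $\alpha$ is injective, so (B) gives the first claim. The
group $\bb F_n$ embeds in $\bb F_2$, so (A) gives the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dilating contextuality scenarios}\label{s_ds}

In this section, we show that the POR's and the PR's of a dilating scenario
give the same operator system and the same finite dimensional correlations.
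The first fact is one direction of \cite[Theorem 4.3]{ACT}, and we recall its
proof.

\begin{lemma}\label{l_ST}
If $\G$ is dilating, then $a_x\mapsto p_x$ defines a unital complete order
isomorphism from $\SG$ onto $\TG$.
\end{lemma}

\begin{proof}
The map is ucp because $(p_x)$ is a POR. Represent $\BG$ faithfully and dilate
$(a_x)$ to a PR. Compressing the corresponding *-representation of $C^*(\G)$
gives a ucp map with $p_x\mapsto a_x$.
\end{proof}

The space $D(A)$ in the next proof is the dilation subspace of Evert and Helton
\cite{EH}, and the use of extremal one-step dilations to control its dimension
is their idea.

\begin{proposition}\label{p_fd}
If $\G$ is dilating, then every finite dimensional POR of $\G$ is dilated by a
finite dimensional PR.
\end{proposition}

\begin{proof}
Recall that, for a positive matrix $T$ and a vector $v$,
\begin{equation}\label{eq_ran}
v\in\ran T\iff T\ge\delta\,vv^*\text{ for some }\delta>0.
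\end{equation}
For a finite dimensional POR $A$, consider the vector space
$$D(A)=\Big\{(v_x)_{x\in V}: v_x\in\ran A_x\text{ for all }x\in V,\
\sum_{x\in e}v_x=0\text{ for all }e\in E\Big\}.$$
Among the finite dimensional POR's dilating the given one, choose $A$, acting
on $\Hh$, with $\dim D(A)$ minimal. We show that $A$ is a PR.

Let $K$ be the set of POR's on $\Hh\oplus\bb C$ of the form
$$Y_x=\begin{bmatrix}A_x&w_x\\ w_x^*&t_x\end{bmatrix},\qquad x\in V.$$
It is compact and convex, and contains $A\oplus\mu$. The convex function
$\sum_x\|w_x\|^2$ attains its maximum at an extreme point $Y$ of $K$, which we
now fix. Compressing (\ref{eq_ran}) to $\Hh$ shows that
$(v_x,s_x)\in\ran Y_x$ implies $v_x\in\ran A_x$. Hence $w=(w_x)$ belongs to
$D(A)$, and $J(v,s)=v$ defines a linear map $J:D(Y)\to D(A)$.

The map $J$ is injective. Indeed, let $(0,s)\in D(Y)$, and let $Q$ be the
projection onto the summand $\bb C$. By (\ref{eq_ran}), $Y_x$ dominates a
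positive multiple of $Q$ whenever $s_x\ne0$. If $r$ is the real or the
imaginary part of $s$, both families $(Y_x\pm\varepsilon r_xQ)_{x\in V}$
therefore lie in $K$ for small $\varepsilon>0$. Since $Y$ is extreme, $r=0$.

By the minimality of $\dim D(A)$, the map $J$ is also surjective. Thus
$(w,s)\in D(Y)$ for some $s$. By (\ref{eq_ran}) and the Schur complement
criterion, for small $\varepsilon>0$ the operators
$$Z_x=\begin{bmatrix}A_x&w_x&\varepsilon w_x\\
w_x^*&t_x&\varepsilon s_x\\
\varepsilon w_x^*&\varepsilon\bar s_x&\mu_x\end{bmatrix},\qquad x\in V,$$
are positive, and so form a POR on $\Hh\oplus\bb C^2$. Compress it to
$\Hh\oplus\bb C\zeta$, where $\zeta=(1+\varepsilon^2)^{-1/2}(1,\varepsilon)$.
The result is an element of $K$ with off-diagonal entries
$(1+\varepsilon^2)^{1/2}w_x$. By maximality, $w=0$. Hence every element of $K$
is block diagonal.

Finally, since $\G$ is dilating, $A$ is the compression of a PR $P$ acting on a
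Hilbert space that contains $\Hh$. For each unit vector $\zeta\perp\Hh$, the
compression of $P$ to $\Hh\oplus\bb C\zeta$ lies in $K$, so $P_x\zeta\perp\Hh$.
Thus $\Hh$ reduces each $P_x$, and $A_x=P_x|_{\Hh}$ is a projection.
\end{proof}

\begin{corollary}\label{c_fd}
If $\G$ is dilating, then $\Qt_{\rm q}(\G,\G)=\Qq_{\rm q}(\G,\G)$, and hence
$\Qt_{\rm qa}(\G,\G)=\Qq_{\rm qa}(\G,\G)$.
\end{corollary}

\begin{proof}
Dilate the two POR's by Proposition \ref{p_fd}, with isometries $W_1$ and
$W_2$, and replace the unit vector $\xi$ by $(W_1\otimes W_2)\xi$.
\end{proof}

\begin{remark}\label{r_gap}
These equalities are stated in \cite[Corollary 6.6]{ACT}. The proof given there
for the first does not control the dimension of the dilations. The second, like
statement (ii) of Theorem \ref{th_main} below, is derived from
\cite[Theorem 6.4]{ACT}, which describes $\Qq_{\rm qa}$ for arbitrary scenarios
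by the states of $C^*(\G)\otimes_{\min}C^*(\G)$. That description needs an
additional hypothesis. There are scenarios that have PR's but no finite
dimensional ones \cite{Fr20}; for them, $\Qq_{\rm qa}$ is empty although the
tensor product has states.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Equivalences with the Connes Embedding Problem}\label{s_CEP}

In this section, we prove \cite[Theorem 8.3]{ACT}, keeping the original
numbering of its items.

\begin{theorem}[Anoussis--Chatzinikolaou--Todorov]\label{th_main}
With $\G$ ranging over contextuality scenarios, the following are equivalent:
\begin{enumerate}
\item the answer to CEP is affirmative;
\item $\Qq_{\rm qa}(\G,\G)=\Qq_{\rm qc}(\G,\G)$ for all dilating $\G$;
\item $C^*(\G)\otimes_{\min}C^*(\G)=C^*(\G)\otimes_{\max}C^*(\G)$ for all
dilating $\G$;
\item $\TG\otimes_{\min}\TG=\TG\otimes_{\rm c}\TG$ for all dilating $\G$;
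\item $\Qt_{\rm qa}(\G,\G)=\Qt_{\rm qc}(\G,\G)$ for all $\G$;
\item $\BG\otimes_{\min}\BG=\BG\otimes_{\max}\BG$ for all $\G$;
\item $\SG\otimes_{\min}\SG=\SG\otimes_{\rm c}\SG$ for all $\G$;
\item $\BG\otimes_{\max}\BG$ is RFD for all $\G$;
\item $\Qq^{\rm c}_{\rm qa}(\G)=\Qq^{\rm c}_{\rm qc}(\G)$ for all dilating $\G$;
\item $C^*(\G)$ has the WEP for all dilating $\G$;
\item $\TG\otimes_{\min}\cl S_2=\TG\otimes_{\rm c}\cl S_2$ for all dilating
$\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the three chains
\begin{gather*}
{\rm(i)}\Rightarrow{\rm(vi)}\Rightarrow{\rm(vii)}\Rightarrow{\rm(iv)}
\Rightarrow{\rm(iii)}\Rightarrow{\rm(i)},\qquad
{\rm(i)}\Rightarrow{\rm(xi)}\Rightarrow{\rm(x)}\Rightarrow{\rm(i)},\\
{\rm(vi)}\Rightarrow{\rm(viii)}\Rightarrow{\rm(v)}\Rightarrow{\rm(ii)}
\Rightarrow{\rm(ix)}\Rightarrow{\rm(i)}.
\end{gather*}

(i)$\Rightarrow$(vi)
By Corollary \ref{c_ret} and Lemma \ref{l_ret}, the pair $(\BG,C^*(\bb F_2))$
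is nuclear. Applying the lemma in the second variable shows that $(\BG,\BG)$ is
nuclear.

(vi)$\Rightarrow$(vii)
Two ucp maps $\phi,\psi:\SG\to\Bh$ with commuting ranges extend to commuting
*-representations of $\BG$. Thus $\phi\cdot\psi$ is the restriction of a
*-representation of $\BG\otimes_{\max}\BG=\BG\otimes_{\min}\BG$.

(vii)$\Rightarrow$(iv) is immediate from Lemma \ref{l_ST}.

(i)$\Rightarrow$(xi)
By Lemma \ref{l_ST}, we may replace $\TG$ by $\SG$. Let $\phi:\SG\to\Bh$ and
$\psi:\cl S_2\to\Bh$ be ucp maps with commuting ranges. Extend $\phi$ to a
*-representation $\pi$ of $\BG$, and set $T_j=\psi(g_j)$. The Halmos dilations
$$U_j=\begin{bmatrix}T_j&(1-T_jT_j^*)^{1/2}\\
(1-T_j^*T_j)^{1/2}&-T_j^*\end{bmatrix},\qquad j=1,2,$$
are unitaries that commute with the range of $\pi\oplus\pi$. We obtain a
*-representation of $\BG\otimes_{\max}C^*(\bb F_2)$ whose compression to the
first summand agrees with $\phi\cdot\psi$ on $\SG\otimes\cl S_2$. As shown
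above, $(\BG,C^*(\bb F_2))$ is nuclear, so $\phi\cdot\psi$ is completely
positive on $\SG\otimes_{\min}\cl S_2$.

(iv)$\Rightarrow$(iii) and (xi)$\Rightarrow$(x)
follow from Lemma \ref{l_lin}, because the unitaries $2p_x-1\in\TG$ generate
$C^*(\G)$ and the unitaries $g_1,g_2\in\cl S_2$ generate $C^*(\bb F_2)$.

(iii)$\Rightarrow$(i) and (x)$\Rightarrow$(i)
The scenario $\bb B_{3,2}$ is dilating, and
$C^*(\bb B_{3,2})=C^*(\bb Z_2*\bb Z_2*\bb Z_2)$. The words of even length in
this group form a copy of $\bb F_2$. Both implications now follow from (A) and
Lemma \ref{l_ret}.

(vi)$\Rightarrow$(viii)
By Corollary \ref{c_ret}, $\BG$ has a faithful *-representation
$\oplus_j\pi_j$ with every $\pi_j$ finite dimensional. Then
$\oplus_{j,l}\,\pi_j\otimes\pi_l$ is faithful on
$\BG\otimes_{\min}\BG=\BG\otimes_{\max}\BG$.

(viii)$\Rightarrow$(v)
We argue as for Bell scenarios (compare \cite{Fr12}). The states of
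$\BG\otimes_{\max}\BG$ that factor through a finite dimensional
*-representation form a convex set. By (viii) and the Hahn--Banach theorem,
this set is weak* dense in the state space. In view of (\ref{eq_easy}), it
suffices to show that each such state $s$ gives an element of $\Qt_{\rm q}$.

Suppose that $s$ factors through $\pi\cdot\rho$, where $\pi$ and $\rho$ are
commuting *-representations of $\BG$ on a finite dimensional space $\Hh$.
Multiplication is a *-homomorphism from $\pi(\BG)\otimes\rho(\BG)$ into $\Bh$,
so $s$ also factors through $\pi\otimes\rho$. Extending the resulting state to
$\cl B(\Hh\otimes\Hh)$ and purifying it, we find $N\in\bb N$ and a unit vector
$\xi\in\Hh\otimes(\Hh\otimes\bb C^N)$ such that
$$s(a_x\otimes a_y)=
\big\langle\big(\pi(a_x)\otimes(\rho(a_y)\otimes I_N)\big)\xi,\xi\big\rangle,
\qquad x,y\in V.$$
This function belongs to $\Qt_{\rm q}(\G,\G)$.

(v)$\Rightarrow$(ii)
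For dilating $\G$, Corollary \ref{c_fd} and (\ref{eq_easy}) give
$$\Qq_{\rm qc}\subseteq\Qt_{\rm qc}=\Qt_{\rm qa}=\Qq_{\rm qa}
\subseteq\Qq_{\rm qc}.$$

(ii)$\Rightarrow$(ix) follows by passing to the coherent elements.

(ix)$\Rightarrow$(i) follows from (C), because Bell scenarios are dilating.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Summary and outlook}\label{s_sum}

Formula (\ref{eq_formula}) makes the following ingredients of the proof in
\cite{ACT} unnecessary:
\begin{itemize}
\item the duality between operator system quotients and subsystems;
\item the tensorial characterisations of local lifting, and the transfer of
local lifting to universal C*-covers;
\item Kirchberg's theorem that a C*-algebra with the local lifting property and
one with the WEP form a nuclear pair, and the theorem that, under CEP, the
former property implies the latter;
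\item the operator system versions of these results, including the double
commutant expectation property and the tensor product $\otimes_{\rm el}$;
\item the residual finite dimensionality of projective C*-algebras.
\end{itemize}
With CEP and the WEP in Kirchberg's formulations, the derivation of all ten
statements from (i) uses only the textbook facts (A) and (B). So does the
equivalence of the eight statements that do not mention correlations. The
remaining input is the Bell scenario result (C). It is quoted for the same
implication in \cite{ACT}, and we make no claim to simplify it.

By \cite{JNVWY}, the statements in Theorem \ref{th_main} are all false.
Theorem \ref{th_ret} and Proposition \ref{p_fd}, however, are unconditional and
apply to each scenario separately. For example, Corollary \ref{c_ret} and
Lemma \ref{l_ret} show that $(\BG,\cl D)$ is nuclear whenever $\cl D$ has the
WEP. The same formula also lifts POR's explicitly. Given a POR $(A_x)$ in a
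quotient $\cl D/\cl J$, replace ${\rm Re}\,u_x$ in (\ref{eq_formula}) by any
selfadjoint lift of $A_x-\mu_x$; then $(b_x)$ is a POR in $\cl D$ that lifts
$(A_x)$. This recovers the projectivity of $\BG$ from
\cite[Proposition 8.1]{ACT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
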